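\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Classical solvability for stable-like operators]
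{A short proof of the classical solvability\\
of the Dirichlet problem for stable-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arapostathis, Biswas and Caffarelli proved existence, uniqueness and a weighted
Schauder estimate for the Dirichlet problem for non-local operators of order
$\alpha\in(1,2)$ with a drift and a weakly H\"older continuous kernel.
We give a short proof which uses neither viscosity solutions nor any earlier
result on non-local Dirichlet problems.
It treats all H\"older exponents $\beta$ at once, and shows that their
additional hypothesis for $\beta\ge\alpha/2$ can be dropped.
The stochastic representation of the solution follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exit problems for jump processes lead to non-local boundary value problems.
If $X$ is a Markov process with generator $\I$, and $\tau(D)$ is the time at
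which it leaves a bounded domain $D$, then one expects
\begin{equation}\label{E-rep}
u(x)\;=\;\Exp_{x}\biggl[\int_{0}^{\tau(D)}f(X_{t})\,\D t\biggr]
\end{equation}
to be the solution of $\I u=-f$ in $D$ that vanishes outside $D$.
The main work in justifying this is to produce a classical solution.
The generators considered here are
\begin{equation}\label{E-op}
\I u(x)\;=\;b(x)\cdot\nabla u(x)
+\int_{\Rd}\dd u(x;z)\,\frac{k(x,z)}{\abs{z}^{d+\alpha}}\,\D z\,,
\qquad \alpha\in(1,2)\,,
\end{equation}
where $\dd u(x;z):=u(x+z)-u(x)-\Ind_{\{\abs{z}\le1\}}\nabla u(x)\cdot z$.
The coefficients are $\beta$-H\"older in $x$, and $k(x,z)-k(x,0)$ gives rise to
a kernel of lower order. In the variable $z$, the function $k$ need not be
symmetric or continuous.

Schauder estimates in the whole space are obtained in \cite{Bass,DK}, and the
case of bounded domains is proposed as a problem in \cite{Bass}.
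Arapostathis, Biswas and Caffarelli \cite[Theorems~3.1 and~6.1]{ABC} show that,
in a $C^{2}$ domain, there is a unique solution of class $C^{\alpha+\beta}$.
It is given by \eqref{E-rep}, and satisfies a weighted estimate with any
boundary exponent $r<\alpha/2$.
When $\beta\ge\alpha/2$ they assume in addition that
$\abs{k(x,z)-k(x,0)}\le C\abs{z}^{\theta}$.
They write $\I$, after a normalization, as $L+K$, where $L$ is a multiple of the
fractional Laplacian.
To invert $L$ they use the Kelvin transform, Perron's method for viscosity
solutions, and the estimates of Ros-Oton and Serra \cite{RS}.
The operator $K$ is estimated by a case analysis, and the Leray--Schauder theorem
completes the argument.
Later, Zhang and Zhao \cite{ZZ} treated the parabolic problem for a larger class
of kernels, by Littlewood--Paley theory and probabilistic estimates.
Their result does not contain that of \cite{ABC}: it holds for $r$ up to some
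$r_{0}<\alpha/2$, and asks for H\"older continuity in $z$ when $\beta>r$.

In Theorems~\ref{T-main} and~\ref{T-rep} we prove the results of \cite{ABC}
without the additional assumption.
We keep from \cite{ABC} the splitting $L+K$, and the idea that $K$ is compact
because it gains both regularity and a power of the distance to the boundary.
The simplification is in the three steps that carry the work.
\begin{itemize}
\item[(i)] \emph{Existence and boundary decay for $L$.}
Once the small jumps are removed, the solution is a geometric series.
A power of the distance dominates it by a telescoping series, and we take a
weak limit.
\item[(ii)] \emph{Interior regularity for $L$.}
Up to a smooth function, a solution of $Lu=g$ is locally a convolution $G*g$.
The Schauder estimate is read off from the identity
$\Delta_{h}^{3}(G*g)=\Delta_{h}^{2}G*\Delta_{h}g$ between finite differences.
\item[(iii)] \emph{The estimate of $K$.}
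One pointwise bound is applied to $u$ and to $\Delta_{h}u$.
Since $\alpha>1$ we may take $r>1/2$, and then $\nabla u$ is square integrable
up to the boundary. The Cauchy--Schwarz inequality controls the long jumps,
whatever the value of $\beta$.
\end{itemize}
Besides the Fredholm alternative and other standard tools, we quote only the
fundamental solution of $L$ and the description of H\"older spaces by
differences.

These devices have precedents.
Approximation by operators of order zero, with shifted powers of the distance as
barriers, is used by Felmer and Topp \cite{FT}.
Splitting the fundamental solution, and taking differences of potentials, are
classical; see \cite{Sil} and \cite[Chapter~V]{Stein}.
Ros-Oton and Valdinoci \cite{RV} integrate negative powers of the distance in
order to pass the threshold $\beta=\alpha/2$ for symmetric stable operators.

Section~\ref{S2} describes the operators and collects some elementary facts.
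Steps (i) and (ii) occupy Section~\ref{S3}.
Section~\ref{S4} contains step (iii) and the main theorem, and
Section~\ref{S5} derives \eqref{E-rep}.

\subsection{Notation}\label{S1.1}
Throughout, $D\subset\Rd$, $d\ge1$, is a bounded domain with $C^{2}$ boundary,
and $\rho(x):=\dist(x,D^{c})$.
Every power $\rho^{m}$, $m\in\R$, is understood to be $0$ on $D^{c}$.
We write $\mu(\D z):=\abs{z}^{-d-\alpha}\,\D z$ and
$\Delta_{h}v:=v(\cdot+h)-v$.
The symbols $\wedge$ and $\vee$ denote minimum and maximum, $t_{+}:=t\vee0$,
and $B_{R}(x)$ is an open ball, with $B_{R}:=B_{R}(0)$.

For a non-integer $a>0$ with integer part $n$, and for $q\le n$, we set
\begin{equation*}
\norm{v}_{a;B_{R}(x)}\;:=\;\norm{v(x+R\,\cdot\,)}_{C^{a}(B_{1})}\,,\qquad
\norm{v}_{a,q}\;:=\;\sup_{x\in D}\;\rho(x)^{-q}\,\norm{v}_{a;B_{\rho(x)/2}(x)}\,.
\end{equation*}
The functions that vanish on $D^{c}$ and have $\norm{v}_{a,q}<\infty$ form a
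Banach space $\sC_{a,q}$, which is contained in $C(\Rd)$ if $q>0$.
Its norm is equivalent to
\begin{equation}\label{E-norm}
\sum_{j=0}^{n}\sup_{D}\,\rho^{j-q}\abs{\nabla^{j}v}
+\sup_{x,y\in D}\,\bigl(\rho(x)\wedge\rho(y)\bigr)^{a-q}\,
\frac{\abs{\nabla^{n}v(x)-\nabla^{n}v(y)}}{\abs{x-y}^{a-n}}\,,
\end{equation}
which is the norm $\norm{v}^{(-q)}_{a;D}$ of \cite{ABC}.
This remains true if the radius $\rho(x)/2$ is replaced by $\kappa\rho(x)$ for
any fixed $\kappa\in(0,1)$, because the pairs with
$\abs{x-y}\ge\kappa(\rho(x)\wedge\rho(y))$ are controlled by the first sum in
\eqref{E-norm}.

\section{Preliminaries}\label{S2}

We fix $\alpha\in(1,2)$, $\beta,\theta\in(0,1)$ and $\lambda\ge1$, and assume
that $\gamma:=\alpha+\beta\ne2$.
The following are the conditions that \cite{ABC} imposes on the domain $D$.

\begin{definition}\label{D-class}
An operator of the form \eqref{E-op}, with Borel coefficients, belongs to
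$\mathfrak{I}_{\alpha}(\beta,\theta,\lambda)$ if for all $x,y\in D$ and
$z\in\Rd$,
\begin{itemize}
\item[(a)] $\abs{b(x)}\le\lambda$ and $\lambda^{-1}\le k(x,z)\le\lambda$;
\item[(b)] $\abs{b(x)-b(y)}\vee\abs{k(x,z)-k(y,z)}\le\lambda\abs{x-y}^{\beta}$;
\item[(c)] $\int_{\Rd}(\abs{z}^{\alpha-\theta}\wedge1)\,
\abs{k(x,z)-k(x,0)}\,\mu(\D z)\le\lambda$.
\end{itemize}
\end{definition}

Except in the statement of Theorem~\ref{T-main}, $r$ is a fixed number with
\begin{equation*}
\tfrac12\;<\;r\;<\;\tfrac{\alpha}{2}\,.
\end{equation*}
The letters $c$ and $C$ stand for positive constants that depend only on
$d,\alpha,\beta,\theta,\lambda,r$ and $D$.

For $p\in(1,2)$ and $0<R\le\diam D$ we have
\begin{equation}\label{E-taylor}
\abs{\dd w(x;z)}\;\le\;C R^{-p}\,(\abs{z}^{p}\wedge1)\,\norm{w}_{p;B_{R}(x)}
+\Ind_{\{\abs{z}\ge R\}}\abs{w(x+z)}\,.
\end{equation}
For $\abs{z}<R\wedge1$ this is Taylor's formula, and otherwise one bounds the
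three terms of $\dd w$ separately.
Taking $\alpha<p<\gamma\wedge2$, we see that $\I u$ is defined pointwise in $D$
whenever $u$ is bounded and belongs to $C^{\gamma}_{\mathrm{loc}}(D)$.

The maximum principle needs no barrier, since a single jump can leave $D$.

\begin{lemma}\label{L-max}
Let $\I\in\mathfrak{I}_{\alpha}(\beta,\theta,\lambda)$.
If $u\in C^{\gamma}_{\mathrm{loc}}(D)\cap C(\Rd)$ vanishes on $D^{c}$, then
$\norm{u}_{\infty}\le C\sup_{D}\abs{\I u}$.
\end{lemma}

\begin{proof}
After a change of sign, $u(x)=\norm{u}_{\infty}$ at some $x\in D$.
Then $\nabla u(x)=0$ and $\dd u(x;\cdot)\le0$, so that
$\I u(x)\le-\lambda^{-1}\mu(\{\abs{z}>\diam D\})\,\norm{u}_{\infty}$.
\end{proof}

Let $L$ be the operator \eqref{E-op} with $b=0$ and $k=1$.
It is a negative multiple of $(-\Delta)^{\alpha/2}$.
For $\eps\in(0,1)$ we define
\begin{equation*}
L_{\eps}v(x)\;:=\;\int_{\abs{z}>\eps^{2}}\bigl(v(x+z)-v(x)\bigr)\,\mu(\D z)\,.
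\end{equation*}
Let $v$ be bounded and measurable.
Since $\mu$ is even, we have $\int vL_{\eps}\varphi=\int\varphi L_{\eps}v$ for
$\varphi\in C_{c}^{\infty}(\Rd)$, and $L_{\eps}v\to Lv$ locally uniformly in any
open set where $v$ is locally $C^{\gamma}$.
We say that $Lv=g$ \emph{weakly} in an open set $U$ if
$\int vL\varphi=\int g\varphi$ for all $\varphi\in C_{c}^{\infty}(U)$.
The two classical facts that we quote are as follows.
\begin{itemize}
\item[(F1)]
A constant multiple $\Phi$ of $\abs{x}^{\alpha-d}$ satisfies
$\int\Phi\,L\varphi=\varphi(0)$ for all $\varphi\in C_{c}^{\infty}(\Rd)$.
See \cite{Bucur}, which includes the case $d=1$.
\item[(F2)]
If $a\in(0,3)$ is not an integer and $v\in C_{b}(\Rd)$, then
\cite[Sections~2.5.7 and~2.5.12]{Triebel}
\begin{equation*}
\norm{v}_{C^{a}(\Rd)}\;\le\;C(d,a)\Bigl(\norm{v}_{\infty}
+\sup_{h\ne0}\,\abs{h}^{-a}\norm{\Delta_{h}^{3}v}_{\infty}\Bigr)\,.
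\end{equation*}
\end{itemize}

\section{The Dirichlet problem for the fractional Laplacian}\label{S3}

We first exhibit a barrier for the truncated operators.
These are bounded operators, so the barrier need not be smooth, or even
continuous.

\begin{lemma}[Barrier]\label{L-barrier}
There are $\delta,c>0$ such that, for all $\eps\in(0,1)$, the function
$\psi_{\eps}:=\bigl((\rho+\eps)\wedge\delta\bigr)^{r}\,\Ind_{D}$ satisfies
\begin{equation*}
L_{\eps}\psi_{\eps}\;\le\;-c\,(\rho+\eps)^{r-\alpha}\quad\text{in }D\,.
\end{equation*}
\end{lemma}

\begin{proof}
For $\xi,\eta\in[0,1]$ let
\begin{equation*}
F(\xi,\eta)\;:=\;\int_{\abs{z}>\eta}
\Bigl[\bigl(1+z_{1}+\xi\abs{z}^{2}\bigr)_{+}^{r}-1-rz_{1}\Bigr]\,\mu(\D z)\,.
\end{equation*}
The integrand is bounded in absolute value by
$C(\abs{z}^{2}\wedge\abs{z}^{2r})$, and $2r<\alpha$.
Hence $F$ is continuous.
Integrating out $z_{2},\dotsc,z_{d}$ shows that $F(0,0)$ is a positive multiple
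of a well-known integral (compare \cite[Lemma~6.2]{ABC}), namely
\begin{equation*}
\int_{\R}\frac{t_{+}^{r}-1-r(t-1)}{\abs{t-1}^{1+\alpha}}\,\D t
\;=\;\frac{r}{\alpha}\;\mathrm{p.v.}\!\int_{0}^{\infty}
\frac{t^{r-1}\sgn(t-1)}{\abs{t-1}^{\alpha}}\,\D t
\;=\;\frac{r}{\alpha}\int_{1}^{\infty}
\frac{t^{r-1}-t^{\alpha-r-1}}{(t-1)^{\alpha}}\,\D t\,.
\end{equation*}
Here we integrated by parts, and then substituted $t\mapsto1/t$ on $(0,1)$.
(The substitution moves the end point $1-\eta$ in the principal value to
$1+\eta+O(\eta^{2})$, at a cost $O(\eta^{2-\alpha})$.)
The last integral is negative, since $r<\alpha-r$.

Let $\ell\in(0,1]$ be such that $D$ has an exterior tangent ball of radius
$\ell$ at each boundary point.
Choose $\delta\in(0,\ell)$ so that $F\le-c$ on $[0,\delta/\ell]^{2}$.
Fix $x\in D$, and put $t:=\rho(x)+\eps$.

If $t\ge\delta$, then $\psi_{\eps}$ attains its maximum $\delta^{r}$ at $x$, and
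\begin{equation*}
L_{\eps}\psi_{\eps}(x)\;\le\;-\delta^{r}\mu\bigl(\{\abs{z}>1+\diam D\}\bigr)
\;\le\;-c\,t^{r-\alpha}\,.
\end{equation*}

If $t<\delta$, let $B_{\ell}(y)$ be the exterior ball at a boundary point nearest
to $x$. After a rotation, $x-y=(\ell+\rho(x))\,e_{1}$.
Whenever $x+z\in D$ we have
\begin{equation*}
\rho(x+z)\;\le\;\abs{x+z-y}-\ell\;\le\;\rho(x)+z_{1}+\abs{z}^{2}/\ell\,.
\end{equation*}
Therefore $\psi_{\eps}(x+tz)\le t^{r}(1+z_{1}+t\abs{z}^{2}/\ell)_{+}^{r}$ for all
$z\in\Rd$, with equality at $z=0$.
As $z_{1}$ is odd and $\eps^{2}/t\le t$, scaling gives
$L_{\eps}\psi_{\eps}(x)\le t^{r-\alpha}F(t/\ell,\eps^{2}/t)\le-c\,t^{r-\alpha}$.
\end{proof}

The barrier yields a solution and its decay at the same time.

\begin{lemma}\label{L-weak}
If $g$ is measurable and $\abs{g}\le\rho^{r-\alpha}$, then there exists $u$ with
$\abs{u}\le C\rho^{r}$ on $\Rd$ and $Lu=g$ weakly in $D$.
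\end{lemma}

\begin{proof}
In $D$ we have $L_{\eps}v=M(Tv-v)$, where $M:=\mu(\{\abs{z}>\eps^{2}\})$ and $T$
is the positive operator
\begin{equation*}
Tv(x)\;:=\;\frac{\Ind_{D}(x)}{M}\int_{\abs{z}>\eps^{2}}v(x+z)\,\mu(\D z)\,.
\end{equation*}
By Lemma~\ref{L-barrier}, the function $g_{\eps}:=g\,\Ind_{\{\rho>\eps\}}$
satisfies $\abs{g_{\eps}}\le CM(\psi_{\eps}-T\psi_{\eps})$. Hence
\begin{equation*}
\frac1M\sum_{n\ge0}T^{n}\abs{g_{\eps}}
\;\le\;C\sum_{n\ge0}\bigl(T^{n}\psi_{\eps}-T^{n+1}\psi_{\eps}\bigr)
\;\le\;C\psi_{\eps}\,.
\end{equation*}
So $u_{\eps}:=-M^{-1}\sum_{n\ge0}T^{n}g_{\eps}$ solves
$L_{\eps}u_{\eps}=g_{\eps}$ in $D$, and
$\abs{u_{\eps}}\le C(\rho+\eps)^{r}\Ind_{D}$.
Along some sequence $\eps\to0$, these functions converge weakly-$*$ in
$L^{\infty}$ to a function $u$ with $\abs{u}\le C\rho^{r}$.
For $\varphi\in C_{c}^{\infty}(D)$ we pass to the limit in
$\int u_{\eps}L_{\eps}\varphi=\int g_{\eps}\varphi$, using the uniform
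convergence of $L_{\eps}\varphi$ on $\Bar{D}$.
\end{proof}

\begin{proposition}\label{P-inverse}
There is a linear operator $S\colon\sC_{\beta,r-\alpha}\to\sC_{\gamma,r}$, of
norm at most $C$, such that $LSg=g$ pointwise in $D$.
\end{proposition}

\begin{proof}
Let $\chi\in C_{c}^{\infty}(B_{1})$ be radial and equal to $1$ near $0$, and set
$G:=\chi\Phi$.
The function $\Phi-G$ is smooth, with bounded derivatives of every positive
order. So $P:=L(\Phi-G)$ is smooth, and (F1) gives
\begin{equation}\label{E-param}
\varphi\;=\;L(G*\varphi)+P*\varphi\qquad\forall\,\varphi\in C_{c}^{\infty}(\Rd)\,.
\end{equation}
In particular $P(z)=-\int G(y)\abs{z-y}^{-d-\alpha}\,\D y$ for $\abs{z}>1$.
Thus $\abs{\nabla^{j}P(z)}\le C(1+\abs{z})^{-d-\alpha}$ for $0\le j\le3$.
Also, since $\abs{\nabla^{j}G(z)}\le C\abs{z}^{\alpha-d-j}$ for $j=0,2$, and
$\alpha<2$,
\begin{equation}\label{E-G}
\norm{\Delta_{h}^{2}G}_{L^{1}}\;\le\;
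C\int_{\abs{z}\le6\abs{h}}\abs{z}^{\alpha-d}\,\D z
+C\abs{h}^{2}\int_{\abs{z}>4\abs{h}}\abs{z}^{\alpha-d-2}\,\D z
\;\le\;C\abs{h}^{\alpha}\,.
\end{equation}

Let $\norm{g}_{\beta,r-\alpha}\le1$, and take $u$ from Lemma~\ref{L-weak}.
Fix $x\in D$, and put $R:=\rho(x)/6$ and
\begin{equation*}
v(y)\;:=\;R^{-r}u(x+Ry)\,,\qquad
\tilde g(y)\;:=\;R^{\alpha-r}\zeta(y)\,g(x+Ry)\,,
\end{equation*}
where $\zeta\in C_{c}^{\infty}(B_{3})$ equals $1$ on $B_{2}$.
Then $\abs{v(y)}\le C(1+\abs{y})^{r}$, $\norm{\tilde g}_{C^{\beta}(\Rd)}\le C$,
and $Lv=\tilde g$ weakly in $B_{2}$.
If $\varphi\in C_{c}^{\infty}(B_{1})$, then
$G*\varphi\in C_{c}^{\infty}(B_{2})$.
Integrating \eqref{E-param} against $v$, and noting that $G$ and $P$ are even, we
obtain
\begin{equation*}
v\;=\;G*\tilde g+P*v\quad\text{a.e.\ in }B_{1}\,.
\end{equation*}
The bounds on $P$ and $v$ give $\norm{P*v}_{C^{3}(B_{1})}\le C$.
The function $G*\tilde g$ is continuous and bounded by $C$, and by \eqref{E-G},
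\begin{equation*}
\norm{\Delta_{h}^{3}(G*\tilde g)}_{\infty}
\;=\;\norm{\Delta_{h}^{2}G*\Delta_{h}\tilde g}_{\infty}
\;\le\;C\abs{h}^{\alpha+\beta}\,.
\end{equation*}
By (F2), $\norm{v}_{C^{\gamma}(B_{1})}\le C$ after a modification on a null set.
Since $x$ is arbitrary, $\norm{u}_{\gamma,r}\le C$.

Letting $\eps\to0$ in $\int uL_{\eps}\varphi=\int\varphi L_{\eps}u$ now shows
that $Lu=g$ pointwise in $D$.
By Lemma~\ref{L-max} there is no other solution in $\sC_{\gamma,r}$, so $Sg:=u$
depends linearly on $g$.
\end{proof}

\section{The Dirichlet problem for the full operator}\label{S4}

We need a geometric estimate, of a kind also used in \cite[Section~4]{RV}.

\begin{lemma}\label{L-tail}
Let $-1<m<\alpha$. For $y\in D$ and $R\ge\rho(y)/5$ we have, with $C$ depending
also on $m$,
\begin{equation*}
\int_{\abs{z}\ge R}\rho^{m}(y+z)\,\mu(\D z)\;\le\;CR^{m-\alpha}\,.
\end{equation*}
\end{lemma}

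\begin{proof}
By summation over dyadic annuli, it is enough to show that
$\int_{B_{t}(y)}\rho^{m}\le Ct^{d+m}$ for $t\ge R$.
The ball $B_{t}(y)$ lies within distance $6t$ of a boundary point, which settles
the case $m\ge0$.
Let $m<0$. For small $t$ the ball lies in a chart in which $\partial D$ is a
graph and $\rho$ is comparable to the height above it, so the integral is at most
$Ct^{d-1}\int_{0}^{Ct}\xi^{m}\,\D\xi$.
In particular $\rho^{m}\in L^{1}(\Rd)$, and this covers the remaining values of
$t$.
\end{proof}

Condition (c) of Definition~\ref{D-class} is preserved when $\theta$ decreases.
We may therefore assume that
\begin{equation}\label{E-theta}
\theta\;<\;\min\bigl\{\tfrac{\beta}{2},\;\alpha-1,\;2-\alpha,\;2r-1\bigr\}\,,
\qquad\gamma-\theta\ne2\,,
\end{equation}
and we set $q:=r-\frac{\theta}{2}$. Note that $\frac12<q<\frac{\alpha}{2}$.

\begin{lemma}\label{L-K}
Let $\I\in\mathfrak{I}_{\alpha}(\beta,\theta,\lambda)$ satisfy $k(\cdot,0)=1$, and
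let $Ku:=\Ind_{D}\,(\I u-Lu)$. Then
\begin{equation*}
\norm{Ku}_{\beta,r-\alpha}\;\le\;C\,\norm{u}_{\gamma-\theta,q}
\qquad\forall\,u\in\sC_{\gamma-\theta,q}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\norm{u}_{\gamma-\theta,q}\le1$. Fix $x\in D$, and let $R:=\rho(x)/4$ and
$\abs{h}\le R$. We have to show that
\begin{equation}\label{E-goal}
\abs{Ku(x)}\;\le\;CR^{r-\alpha}\,,\qquad
\abs{Ku(x+h)-Ku(x)}\;\le\;C\abs{h}^{\beta}R^{r-\alpha-\beta}\,.
\end{equation}
Put $\nu(\D z):=\abs{k(x,z)-1}\,\mu(\D z)$.
By (c) and \eqref{E-taylor} with $p=\alpha-\theta>1$,
\begin{equation}\label{E-point}
\abs{Kw(x)}\;\le\;CR^{\theta-\alpha}\norm{w}_{\alpha-\theta;B_{R}(x)}
+\int_{\abs{z}\ge R}\abs{w(x+z)}\,\nu(\D z)\,.
\end{equation}
Moreover $\nu(\{\abs{z}\ge R\})\le CR^{\theta-\alpha}$ by (c), and
$\nu\le\lambda\mu$.
Since $2q$ and $2q-2$ lie in $(-1,\alpha)$, the Cauchy--Schwarz inequality and
Lemma~\ref{L-tail} give
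\begin{equation}\label{E-CS}
\int_{\abs{z}\ge R}\rho^{m}(y+z)\,\nu(\D z)\;\le\;CR^{m-\alpha+\theta/2}
\qquad\text{for }m\in\{q,q-1\}\,,\ \abs{y-x}\le R\,.
\end{equation}
As $\abs{u}\le\rho^{q}$, the choice $w=u$ in \eqref{E-point} proves the first
inequality in \eqref{E-goal}.

Next we choose $w=\Delta_{h}u$. It satisfies
\begin{equation}\label{E-incr}
\norm{w}_{\alpha-\theta;B_{R}(x)}\;\le\;C\abs{h}^{\beta}R^{q-\beta}\,,\qquad
\abs{w}\;\le\;C\abs{h}\int_{0}^{1}\rho^{q-1}(\,\cdot+th)\,\D t
\quad\text{on }\Rd\,.
\end{equation}
The first bound is the rescaled form of the familiar inequality
$\norm{\Delta_{h}v}_{C^{p}(B_{1})}\le C\abs{h}^{\beta}\norm{v}_{C^{p+\beta}(B_{2})}$.
(For $v$ of norm one, $\abs{\Delta_{z}\Delta_{h}\nabla v}$ is at most
$C(\abs{z}\wedge\abs{h})^{p+\beta-1}$ if $p+\beta<2$, and at most
$C(\abs{z}\wedge\abs{h})(\abs{z}\vee\abs{h})^{p+\beta-2}$ if $p+\beta>2$.
Both are bounded by $C\abs{h}^{\beta}\abs{z}^{p-1}$.)
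The second bound follows by integrating $\abs{\nabla u}\le C\rho^{q-1}$ along the
part of a segment that lies in $D$, since $u$ is continuous and vanishes on
$D^{c}$.
From \eqref{E-point}--\eqref{E-incr} we obtain
\begin{equation}\label{E-Kw}
\abs{Kw(x)}\;\le\;C\abs{h}^{\beta}R^{q+\theta-\alpha-\beta}
+C\abs{h}R^{r-\alpha-1}\;\le\;C\abs{h}^{\beta}R^{r-\alpha-\beta}\,.
\end{equation}

Finally, with $y=x+h$,
\begin{equation*}
Ku(y)-Ku(x)-Kw(x)\;=\;\bigl(b(y)-b(x)\bigr)\cdot\nabla u(y)
+\int_{\Rd}\dd u(y;z)\bigl(k(y,z)-k(x,z)\bigr)\,\mu(\D z)\,.
\end{equation*}
We apply (b), Lemma~\ref{L-tail} with $m=q$, and \eqref{E-taylor} on
$B_{R}(y)\subset B_{2R}(x)$ with $p=\alpha+\theta<\gamma-\theta$.
They bound the right hand side by $C\abs{h}^{\beta}R^{q-\alpha-\theta}$.
Since $q-\theta>r-\beta$ by \eqref{E-theta}, this and \eqref{E-Kw} prove the
second inequality in \eqref{E-goal}.
\end{proof}

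We can now prove the main theorem.

\begin{theorem}\label{T-main}
Let $D$ be a bounded domain with $C^{2}$ boundary, $\alpha\in(1,2)$ and
$\beta\in(0,1)$, with $\alpha+\beta\ne2$.
For every $\I\in\mathfrak{I}_{\alpha}(\beta,\theta,\lambda)$ and
$f\in C^{\beta}(\Bar{D})$, the problem
\begin{equation}\label{E-dir}
\I u\;=\;f\quad\text{in }D\,,\qquad u\;=\;0\quad\text{in }D^{c}
\end{equation}
has exactly one solution in
$C^{\alpha+\beta}_{\mathrm{loc}}(D)\cap C(\Bar{D})$.
For each $r<\alpha/2$ it satisfies
\begin{equation*}
\norm{u}_{\alpha+\beta,r}\;\le\;C\,\norm{f}_{C^{\beta}(\Bar{D})}\,,
\qquad C=C(d,\alpha,\beta,\theta,\lambda,r,D)\,.
\end{equation*}
\end{theorem}

\begin{proof}
Lemma~\ref{L-max} gives uniqueness.
Since $\rho$ is bounded, the estimate for one value of $r$ implies it for all
smaller values, so we may take $r>1/2$.
Dividing the equation by $k(x,0)$ and enlarging $\lambda$, we may also assume
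that $k(\cdot,0)=1$.
We set $f=0$ on $D^{c}$, so that
$\norm{f}_{\beta,r-\alpha}\le C\norm{f}_{C^{\beta}(\Bar{D})}$.

The inclusion $\sC_{\gamma,r}\subset\sC_{\gamma-\theta,q}$ is compact.
Indeed, a sequence in the unit ball of $\sC_{\gamma,r}$ has a subsequence that
converges in $C^{\gamma-\theta}_{\mathrm{loc}}(D)$, by the Arzel\`a--Ascoli
theorem, while the points with $\rho(x)<\eta$ contribute at most
$C\eta^{\theta/2}$ to the supremum defining $\norm{\,\cdot\,}_{\gamma-\theta,q}$.
By Proposition~\ref{P-inverse} and Lemma~\ref{L-K}, $SK$ is therefore a compact
operator on $\sC_{\gamma,r}$. Any solution $u\in\sC_{\gamma,r}$ of
\begin{equation}\label{E-fred}
u+SKu\;=\;Sf
\end{equation}
solves \eqref{E-dir}, as one sees by applying $L$.
In particular, by Lemma~\ref{L-max}, the homogeneous equation has only the
trivial solution. By the Fredholm alternative, \eqref{E-fred} is solvable.

The compact inclusion also gives, by Ehrling's lemma,
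$\norm{u}_{\gamma-\theta,q}\le\eta\norm{u}_{\gamma,r}+C_{\eta}\norm{u}_{\infty}$
for every $\eta>0$, where $C_{\eta}$ does not depend on $\I$.
For small $\eta$, \eqref{E-fred} then yields
\begin{equation*}
\norm{u}_{\gamma,r}\;\le\;C\norm{f}_{C^{\beta}(\Bar{D})}
+C\norm{u}_{\gamma-\theta,q}
\;\le\;C\norm{f}_{C^{\beta}(\Bar{D})}+\tfrac12\norm{u}_{\gamma,r}
+C\norm{u}_{\infty}\,,
\end{equation*}
and $\norm{u}_{\infty}\le C\sup_{D}\abs{f}$ by Lemma~\ref{L-max}.
\end{proof}

\begin{remark}
In view of \eqref{E-norm}, Theorem~\ref{T-main} contains
\cite[Theorem~6.1]{ABC}, where $s=\alpha/2$.
The parameters $\theta$ and $\lambda$ of the class are not listed there among the
arguments of the constant, but must be regarded as fixed.
For example, multiplying $\I$ by a small number shows that the constant has to
depend on $\lambda$.
\end{remark}

\section{Probabilistic representation of the solution}\label{S5}

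As in \cite{ABC}, we suppose that we are given a c\`adl\`ag solution $X$ of the
martingale problem for $\I$, started at $x$.
Thus $\varphi(X_{t})-\int_{0}^{t}\I\varphi(X_{s})\,\D s$ is a martingale for
every $\varphi\in C_{c}^{\infty}(\Rd)$.
We use the usual augmentation of the filtration, and let
$\tau(D):=\inf\{t\ge0\colon X_{t}\notin D\}$.

\begin{theorem}\label{T-rep}
Under the hypotheses of Theorem~\ref{T-main}, the solution of $\I u=-f$ in $D$,
$u=0$ in $D^{c}$, is given by \eqref{E-rep}.
\end{theorem}

\begin{proof}
Let $\tau_{j}:=\inf\{t\ge0\colon\rho(X_{t})\le1/j\}$, and
$\sigma:=\lim_{j}\tau_{j}\le\tau(D)$.
Fix $p\in(\alpha,\gamma\wedge2)$.
The mollifications $u_{n}\in C_{c}^{\infty}(\Rd)$ of $u$ converge to $u$
uniformly and in $C^{p}_{\mathrm{loc}}(D)$.
By \eqref{E-taylor}, $\I u_{n}\to-f$ uniformly on $\{\rho\ge1/j\}$.
Optional stopping therefore gives
\begin{equation*}
u(x)\;=\;\Exp_{x}\bigl[u(X_{t\wedge\tau_{j}})\bigr]
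+\Exp_{x}\biggl[\int_{0}^{t\wedge\tau_{j}}f(X_{s})\,\D s\biggr]\,.
\end{equation*}
The case $f=1$ shows that $\Exp_{x}[\sigma]<\infty$.
We let $t\to\infty$ and then $j\to\infty$.
Since $\abs{u(X_{\tau_{j}})}\le j^{-r}\norm{u}_{\gamma,r}$, we obtain
\eqref{E-rep} with $\sigma$ in place of $\tau(D)$.

If $\varphi\in C_{c}^{\infty}(D)$, then $\varphi(X_{\tau_{j}})=0$ for large $j$,
and optional stopping gives
\begin{equation*}
\bigl\lvert\Exp_{x}[\varphi(X_{\sigma})]\bigr\rvert\;\le\;
\Exp_{x}[\sigma-\tau_{j}]\;\sup_{D}\,\abs{\I\varphi}
\;\xrightarrow[j\to\infty]{}\;0\,.
\end{equation*}
Hence $X_{\sigma}\notin D$ almost surely, that is, $\sigma=\tau(D)$.
\end{proof}

\end{document}
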